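\documentclass[12pt,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Def*}{Definition}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\I{\mathcal{I}}
\newcommand\OO{\mathcal{O}}
\newcommand\F{\mathcal{F}}
\newcommand\K{\mathcal{K}}
\newcommand\Rel{\mathcal{R}}
\newcommand\Y{\mathcal{Y}}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Gr{Gr}

\begin{document}
\title[Ranks of Extreme Rays of Hankel Spectrahedra]{Ranks of Extreme Rays of Hankel Spectrahedra in Four or More Variables}
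\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear inequalities that cut out the cone of sums of squares of degree $2d$ in $n$ variables are the extreme rays of a spectrahedron of Hankel matrices. For every $n\geq4$ and all sufficiently large $d$, we give the complete list of the ranks of these extreme rays. About $\frac23d^{3/2}$ integers between the smallest and the largest rank are missing. These gaps do not depend on $n$. They are explained by the genera of space curves: we show that an extreme ray of small rank is supported on a reduced connected curve, whose degree and genus restrict the rank. Except near the top of the range, the classification holds for all $d\geq300$, uniformly in $n$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\Sigma_{n,2d}$ be the cone of sums of squares of real forms of degree $d$ in $n$ variables. By a theorem of Hilbert \cite{Hil}, it is strictly smaller than the cone of nonnegative forms unless $n\leq 2$, $d=1$ or $(n,d)=(3,2)$. Its dual cone $\Sigma_{n,2d}^\vee$ is the \emph{Hankel spectrahedron}. It consists of the positive semi-definite $N\times N$ Hankel matrices and has dimension $M$, where
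\[
N=\binom{n+d-1}{d},\qquad M=\binom{n+2d-1}{2d}.
\]
The extreme rays of rank $1$ are the point evaluations. Those of higher rank are the inequalities that tell sums of squares apart from other nonnegative forms, and the first thing to ask about them is which ranks they can have.

Blekherman settled the cases $(n,2d)=(3,6)$ and $(4,4)$ in \cite{BleNP}. In \cite{BleGor}, he proved that the smallest rank above $1$ is $3d-2$ whenever $n,d\geq3$. For ternary forms, Blekherman and Sinn \cite{BS} showed that the largest rank is $N-4$ for $d\geq4$ and found all ranks for $d\leq6$. They discovered that rank $17$ is missing for $d=6$ and asked for the list of ranks in general; see also \cite{BW,KY}.

We answer this question for forms of large degree in any number $n\geq 4$ of variables. The answer is given by the following condition, in which $n$ does not appear.

\begin{Def*}
Write an integer $r\geq2$ as $r=ed-j$ with $4\leq j\leq d+3$. We call $r$ \emph{admissible} if one of the following holds.
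\begin{enumerate}
\item $r+2$ is a multiple of $d$ and at least $3d$.
\item $j\leq(e-1)(e-2)$ and $r$ is none of the nine numbers
\begin{gather*}
4d-4,\quad 5d-5,\quad 5d-6,\quad 5d-7,\\
6d-9,\quad 6d-10,\quad 6d-11,\quad 7d-15,\quad 7d-16.
\end{gather*}
\end{enumerate}
\end{Def*}

\begin{Thm*}[Theorem \ref{Thm:complete}]
Let $n\geq4$ and let $d$ be sufficiently large. The ranks of the extreme rays of $\Sigma_{n,2d}^\vee$ are exactly $1$ and the admissible integers $r\leq N-2^{n-1}$.
\end{Thm*}

So the list begins
\[
1,\ \ 3d-2,\ \ 4d-6,\ \ 4d-5,\ \ 4d-2,\ \ 5d-12,\ldots,5d-8,\ \ 5d-4,\ \ 5d-2,\ \ldots
\]
It has $(\frac23+o(1))d^{3/2}$ gaps, and the last one is $(1+o(1))d^{3/2}$. The degree needs to be large compared to $n$ only at the top of the list.

\begin{Thm*}[Theorem \ref{Thm:uniform}]
Let $n\geq4$ and $d\geq300$. The rank of every extreme ray of $\Sigma_{n,2d}^\vee$ is $1$ or admissible. Conversely, every admissible $r\leq N-3\sqrt M$ is the rank of an extreme ray, which can be taken to be a linear combination of $r+2$ real point evaluations.
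\end{Thm*}

The gaps come from the following structure theorem.

\begin{Thm*}[Theorem \ref{Thm:curve} and Proposition \ref{Prop:genus}]
Let $d\geq300$ and let $\ell$ span an extreme ray of $\Sigma_{n,2d}^\vee$ of rank $1<r\leq2d^{3/2}$. Then $\ell$ vanishes on the ideal of a reduced connected curve of degree $e\leq d/4$ and arithmetic genus $g$. Either $g=1$ and $r=ed-2$, or
\[
ed-2g\leq r\leq ed-g-2.
\]
The curve is planar or has $g\leq\binom{e-3}{2}+1$.
\end{Thm*}

The nine exceptional numbers are those that fall between the ranges of planar and non-planar curves of the same degree. From degree $8$ on, there is no room between these ranges. The theorem is related to the fact that small Cayley-Bacharach sets lie on curves of low degree. This was proved by Ellia and Peskine \cite{EP} in the plane, and partial results in higher dimension are due to Picoco \cite{Pic} and Banerjee \cite{Ban}. An extreme ray does not come with a small set of points, so we extract the curve from its Gorenstein ideal and use positivity to show that it is reduced.

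We use three constructions to realize the admissible ranks. Divisors on curves give the ranks up to about $\binom{n+d-2}{d-1}$ (Section \ref{sec:curves}). An induction on the number of variables, starting from the example in \cite{BS}, reaches $N-3\sqrt M$ (Section \ref{sec:points}). A toric degeneration and a deformation argument give the remaining ranks (Section \ref{sec:large}).

Our methods leave two cases undecided.\\
\textbf{Open Questions:}
\textit{
\begin{enumerate}
\item Which ranks occur for $n\geq4$ and $d<300$?
\item Which ranks above $N-3\sqrt M$ occur when $d$ is not large compared to $n$?
\end{enumerate}}

\section{Hankel Matrices and Cayley-Bacharach Relations}

We put $m=n-1\geq2$ and $S=\R[x_0,\ldots,x_m]$, and we write $\I(Y)$ for the homogeneous ideal of a subscheme $Y\subset\PP^m$. The product of two spaces of forms means the span of all products. A functional $\ell\in S_{2d}^\ast$ lies in $\Sigma_{n,2d}^\vee$ exactly when the form $B_\ell(f,g)=\ell(fg)$ on $S_d$ is positive semi-definite. The rank and corank of $\ell$ are those of $B_\ell$. The Gorenstein ideal $I(\ell)$ consists in degree $i\leq2d$ of the forms $f$ with $\ell(fS_{2d-i})=0$. In particular, $I(\ell)_d=\ker B_\ell$.

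\begin{Prop}[Blekherman {\cite[Proposition 4.2]{BleGor}}]\label{Prop:crit}
A non-zero $\ell\in\Sigma_{n,2d}^\vee$ spans an extreme ray if and only if $I(\ell)_dS_d$ is a hyperplane in $S_{2d}$.
\end{Prop}

It follows that an extreme ray on a linear subspace of $\PP^m$ is an extreme ray on $\PP^m$ of the same rank. We will use positivity through the next lemma.

\begin{Lem}\label{Lem:positive}
Let $0\neq\ell\in\Sigma_{n,2d}^\vee$ and $I=I(\ell)$.\\
(a) If $f\in S$ is a form of degree at most $d$ and $f^2\in I$, then $f\in I$.\\
(b) For $i<d$, multiplication by a general linear form is an injective map $(S/I)_i\to(S/I)_{i+1}$.
\end{Lem}

\begin{proof}
(a) For every $g$ of degree $d-\deg f$ we have $\ell((fg)^2)=0$, so $fg\in I_d$. Hence $f\in I$.

(b) Near a general linear form $l$, the kernel of the multiplication map has constant dimension. So we can differentiate a relation $lf\in I$ in the direction of any linear form $l'$, which gives $l'f+l\dot f\in I$. Multiplying by $f$, we get $l'f^2\in I$ for all $l'$. Since $2i<2d$, this means $f^2\in I$, and (a) applies.
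\end{proof}

\begin{Def}
A subscheme $Y\subset\PP^m$ is \emph{$d$-generated} if $\I(Y)_dS_d=\I(Y)_{2d}$. A finite set $\Gamma\subset\PP^m(\R)$ is a \emph{circuit} if the evaluations $\ev_p\in S_d^\ast$, $p\in\Gamma$, are linearly dependent and every proper subset of them is independent.
\end{Def}

The following construction is taken from \cite[Theorem 6.1]{BleNP} and \cite[Lemma 2.9]{BS}.

\begin{Lem}\label{Lem:circuit}
If $\Gamma$ is a $d$-generated circuit, then a linear combination of the evaluations at $\Gamma$ spans an extreme ray of rank $|\Gamma|-2$ and corank $\dim\I(\Gamma)_d+1$.
\end{Lem}

\begin{proof}
Let $\sum u_p\ev_p=0$ be the relation, so that the image of $S_d$ in $\R^\Gamma$ is $u^\perp$. Choose non-zero reals $a_p$, exactly one of them negative, with $\sum u_p^2/a_p=0$. The vector $y=(u_p/a_p)$ is isotropic for the Lorentzian form with diagonal entries $a_p$, and its orthogonal complement is $u^\perp$. So this form is positive semi-definite on $u^\perp$ with kernel $\R y$. Hence $\ell=\sum a_p\ev_p$ lies in $\Sigma_{n,2d}^\vee$ and has the stated rank. The space $I(\ell)_dS_d$ contains $\I(\Gamma)_{2d}$. Its image in $\R^\Gamma$ is the hyperplane $y\cdot u^\perp$. So $\ell$ is extreme by Proposition \ref{Prop:crit}.
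\end{proof}

\section{Extreme Rays of Small Rank and Gaps}

We recall three facts on Hilbert functions. Let $B$ be a standard graded algebra with $\dim B_i\leq i$. Then $\dim B_{i+1}\leq\dim B_i$ by Macaulay's theorem, and $(B/lB)_i=0$ for a general linear form $l$ by Green's theorem, see \cite{Gre}. Moreover, an ideal $J$ generated in degrees at most $t$ is $t$-regular if there are linear forms $l_1,l_2$ with
\begin{equation}\label{eq:BSt}
(J:l_1)_t=J_t,\quad((J,l_1):l_2)_t=(J,l_1)_t,\quad(J,l_1,l_2)_t=S_t,
\end{equation}
see Bayer-Stillman \cite[Theorem 1.10]{BSt}. The idea of finding a curve from two equal first differences of a Hilbert function follows Bigatti-Geramita-Migliore \cite{BGM}.

\begin{Thm}\label{Thm:curve}
Let $d\geq300$ and let $\ell$ span an extreme ray of rank $1<r\leq2d^{3/2}$. There are an integer $t$ with $d/4\leq t<d$ and a reduced, geometrically connected real curve $X\subset\PP^m$ of degree $e\leq d/4$ such that $\I(X)$ is $t$-regular and $\I(X)_t=I(\ell)_t$.
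\end{Thm}

\begin{proof}
Put $I=I(\ell)$, let $l_1,l_2$ be general linear forms, and set $B=S/(I,l_1)$ and $\delta_i=\dim B_i$. Lemma \ref{Lem:positive}(b) gives $\delta_0+\dots+\delta_d=r$. So there is an $i\in[d/4,3d/4]$ with
\[
\delta_i\leq\frac{4d^{3/2}}{d-1}\leq\frac d4-1.
\]
From $i$ on, the sequence $\delta$ does not increase. Hence $\delta_t=\delta_{t+1}$ for some $t$ with $i\leq t\leq i+\delta_i<d$. Since $(B/l_2B)_t=0$, the map $l_2\colon B_t\to B_{t+1}$ is surjective, and therefore bijective. Let $J\subset I$ be generated by the forms of degree at most $t$ in $I$. It satisfies \eqref{eq:BSt}, so it is $t$-regular.

The scheme $X$ defined by $J$ has dimension at most $1$, and its $1$-dimensional part has degree at most $\delta_t\leq d/4$. We have $(S/J)_s=H^0(\OO_X(s))$ for $s\geq t$. Since $J_t=I_t$, Lemma \ref{Lem:positive}(a) shows that
\begin{equation}\label{eq:square}
\text{no non-zero section of }\OO_X(t)\text{ has square zero.}
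\end{equation}

We show that $X$ is reduced. Consider the largest subsheaf of finite length of the nilradical of $\OO_X$. If it were non-zero, a section of its last non-zero power would contradict \eqref{eq:square}. So $X$ is a disjoint union of reduced points and a curve $X_1$ without embedded points. Suppose $X_1$ is not reduced. Then its tangent spaces have dimension at least $2$ along a component. Its scheme-theoretic image under a general real projection to $\PP^2$ is therefore singular along a curve. This image is defined by a form $F$ of degree at most $t$, which must have a repeated real factor $F_1$. The form $F/F_1$ is non-zero on $X_1$ and its square is zero there. Multiplying it by a power of a general linear form and extending by zero to the isolated points contradicts \eqref{eq:square}.

Now view $\ell$ as a functional on $H^0(\OO_X(2d))$. For an idempotent $\epsilon\in H^0(\OO_X)$, the functionals $\ell_\epsilon=\ell(\epsilon\,\cdot)$ and $\ell_{1-\epsilon}$ are nonnegative on squares and add up to $\ell$. By extremality $\ell_\epsilon=\lambda\ell$, and $\lambda^2=\lambda$. So one of the two vanishes, say $\ell_\epsilon$. Then $\epsilon H^0(\OO_X(t))\subset I_t/J_t=0$, so $\epsilon=0$. Thus $H^0(\OO_X)$ is $\R$ or $\C$. It is not $\C$, because otherwise the negative of a square would be a square and $\ell$ would vanish. So $X$ is geometrically connected. It is not a point because $r>1$.
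\end{proof}

Let $g=h^1(\OO_X)$ and $L=\OO_X(d)$. Let $W=I(\ell)_d/\I(X)_d\subset H^0(L)$ and $k=\dim W$. By regularity $H^1(L)=0$, and
\begin{equation}\label{eq:rank}
r=ed+1-g-k.
\end{equation}

\begin{Prop}\label{Prop:genus}
(a) Either $k=2$ and $g=1$, or $3\leq k\leq g+1$.\\
(b) Either $X$ is a plane curve and $g=\binom{e-1}{2}$, or $e\geq4$ and $g\leq\binom{e-3}{2}+1$.
\end{Prop}

\begin{proof}
We extend scalars to $\C$. We have $W\,H^0(L)=\ker\ell$ and $\ell$ is not a point evaluation, so $W$ has no base point. Choose $w_1,w_2\in W$ without a common zero. They give an exact sequence
\[
0\to L^{-1}\to\OO_X^2\to L\to0.
\]
We write $\partial$ for the connecting maps of its twists. The cokernel of $H^0(L)^2\to H^0(L^2)$ is $H^1(\OO_X)$. Hence $g\geq1$, and $g=1$ if $k=2$. By duality, there is a non-zero section $\eta$ of the torsion-free dualizing sheaf $\omega$ with $\ell(f)=\langle\eta,\partial f\rangle$ for all $f\in H^0(L^2)$.

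The section $\eta$ is generically non-zero on every component of $X$. Indeed, suppose it vanishes generically on a component $X_1$. Since $e\leq t$, there is a form $f$ of degree $t$ that vanishes on the other components but not on $X_1$. Then $f\eta=0$. So $\ell(fh)=\langle f\eta,\partial h\rangle=0$ for all $h$ of degree $2d-t$, which contradicts $I(\ell)_t=\I(X)_t$.

(a) The sheaf $\omega/\eta\OO_X$ has finite support. After a change of basis of the pencil, $w_1$ has finitely many zeros and none in this support. If $\eta v=w_1\theta$ with $v\in H^0(L)$ and $\theta\in H^0(\omega)$, then $v/w_1$ is regular, hence constant. So
\[
\dim\bigl(\eta H^0(L)+w_1H^0(\omega)\bigr)=(ed+1-g)+g-1=ed.
\]
The space $\partial W\subset H^1(L^{-1})=H^0(\omega\otimes L)^\ast$ has dimension $k-2$. It annihilates $\eta H^0(L)$ by the definition of $W$, and $w_1H^0(\omega)$ by exactness. Since $h^0(\omega\otimes L)=ed+g-1$, we get $k-2\leq g-1$.

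(b) Suppose $X$ is not planar, and let $h$ be the Hilbert function of the $e$ points of a general hyperplane section. It increases strictly until it reaches $e$, and Castelnuovo's estimate gives $g\leq\sum_{i\geq1}(e-h(i))$. A general hyperplane section of a connected reduced curve spans a hyperplane in the span of the curve, so $h(1)\geq3$. Since $g\geq1$, we have $e\geq4$. If $h(2)\geq\min(e,5)$, then
\[
g\leq e-3+\binom{e-4}{2}=\binom{e-3}{2}+1.
\]

Otherwise $e\geq5$, $h(1)=3$ and $h(2)=4$. The points then lie on a pencil of conics with a fixed line, so all but exactly one of them are collinear. Monodromy fixes the exceptional point and is transitive on the points of each component. So this point lies on a component $\Lambda$ that is a line. The union $X'$ of the other components has a collinear general hyperplane section. It is not a union of disjoint lines, because the line through general points of two of them would miss a third. So it contains a connected curve of degree at least $2$. This curve spans a plane, which contains the general hyperplane section of $X'$ and hence $X'$. Now $\Lambda$ meets $X'$ in one reduced point, so $H^1(\OO_X)=H^1(\OO_{X'})$. Thus every section of $\omega$ comes from $\omega_{X'}$ and vanishes generically on $\Lambda$. We saw that $\eta$ does not.
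\end{proof}

\begin{Cor}\label{Cor:gaps}
For $d\geq300$, every rank $r>1$ of an extreme ray of $\Sigma_{n,2d}^\vee$ is admissible.
\end{Cor}

\begin{proof}
All integers $r>2d^{3/2}$ are admissible. For smaller $r$, equation \eqref{eq:rank} and Proposition \ref{Prop:genus} give $r=ed-j$ with $3\leq e\leq d/4$ and
\begin{equation}\label{eq:J}
j\in\{2\}\cup\bigl[4,(e-3)(e-4)+2\bigr]\cup\Bigl[\tbinom{e-1}{2}+2,(e-1)(e-2)\Bigr].
\end{equation}
For $e\geq8$, the two intervals cover all integers in $[4,(e-1)(e-2)]$. For $4\leq e\leq7$, they miss exactly the values that give the nine exceptional numbers. This proves the claim if $j\leq d+3$.

If $j>d+3$, then $e>\sqrt d$ and $r\geq e(d-e)>7d$, so $r$ is not exceptional. Write $r=(e-i)d-(j-id)$ with $4\leq j-id\leq d+3$. Since $2e\leq d$, we have $j-id\leq(e-1)(e-2)-id\leq(e-i-1)(e-i-2)$.
\end{proof}

\section{Constructing Extreme Rays on Curves}\label{sec:curves}

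From now on, $m\geq3$. In this section and the next, we assume $d\geq300$.

\begin{Lem}\label{Lem:divisor}
Let $X\subset\PP^m$ be a connected nodal real curve of degree $e$ and arithmetic genus $g$ whose ideal is $d$-regular. Let $A$ and $\Gamma$ be disjoint finite sets of smooth real points of $X$. Put $L=\OO_X(d)$ and $D=\omega_X(-A)$. Suppose that $D$ is globally generated, $h^0(\OO_X(A))=1$, $L\cong D(\Gamma)$ and $H^1(\OO_X(\Gamma))=0$. Then $\Gamma$ is a $d$-generated circuit, and it gives an extreme ray of rank $ed-2g+|A|$.
\end{Lem}

\begin{proof}
The space of relations among the evaluations at $\Gamma$ on $S_d$ is $H^1(D)^\ast=H^0(\OO_X(A))$, which has dimension $1$. The relations not involving $p\in\Gamma$ form $H^0(\OO_X(A-p))=0$. So $\Gamma$ is a circuit of $ed-\deg D=ed-2g+2+|A|$ points.

Two sections of $D$ without a common zero give an exact sequence
\[
0\to\OO_X(\Gamma)\to L^{\oplus2}\to L\otimes D\to0,
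\]
so $H^0(D)\otimes H^0(L)\to H^0(L\otimes D)$ is onto. Since $\I(X)$ is $d$-regular, $S_d$ surjects onto $H^0(L)$ and $X$ is $d$-generated. Hence $\Gamma$ is $d$-generated.
\end{proof}

We will take $A$ empty if $g=1$, and otherwise a general set of at most $g-2$ real points on one component $C$ of $X$. For $g\geq3$, the sections of $\omega_X$ will have no base point and will map $C$ birationally onto a non-degenerate curve in $\PP^{g-1}$. A general hyperplane section of this curve is reduced and in linearly general position \cite[p.~109]{ACGH}. It follows that $D$ has no base point on $C$ and that $h^0(D)=g-|A|$, i.e.~$h^0(\OO_X(A))=1$. Such a curve therefore yields the ranks $ed-j$ for
\begin{equation}\label{eq:window}
j=2\ \text{ if }g=1,\qquad g+2\leq j\leq2g\ \text{ if }g\geq2,
\end{equation}
once we have checked regularity and found $\Gamma$.

\begin{Prop}\label{Prop:plane}
Let $3\leq a\leq d/4$. The ranks $ed-j$ with $j$ as in \eqref{eq:window} are realized by circuits in the following cases:\\
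(a) $e=a$ and $g=\binom{a-1}{2}$;\\
(b) $a\geq4$, $a+2\leq e\leq d$ and $g=\binom{a-1}{2}+1$.
\end{Prop}

\begin{proof}
Let $C$ be a smooth real plane curve of degree $a$ that meets a line $\Lambda$ in $a$ distinct real points. In case (a), take $X=C$ and $E=0$. In case (b), let $E=p+q$ consist of two of these points. Take $X=C\cup Z\subset\PP^3$, where $Z$ is a general chain of $e-a$ real lines from $p$ to $q$. Then $\omega_X$ is trivial on $Z$ and $H^0(\omega_X)=H^0(\omega_C(E))$. For $a\geq4$, the bundle $\omega_C$ is very ample, so we can choose $A\subset C$ as above. In case (b), $D$ is trivial on $Z$ and generated at $p$, so it is globally generated. A connected reduced curve of degree $e$ has an $e$-regular ideal by Giaimo \cite{Gia}.

Put $G=L\otimes D^{-1}$. Then $G|_C=\OO_C(d-a+3)(A-E)$ has degree greater than $2g(C)+2$, and $G$ has degree $d$ on each line of $Z$. So $G|_C$ is globally generated and $H^1(G)=0$. Let $F$ be the divisor cut out on $C$ by $\Lambda$ and $d-a+2$ general real lines close to $\Lambda$. Then $F+A-E$ is a reduced divisor of real points in $\bigl|G|_C\bigr|$. After a small real perturbation in this linear system, it is disjoint from $A$ and $E$.

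A binary form of degree $d$ with $d$ distinct real roots can take any prescribed non-zero values at two points. So we can extend the corresponding section of $G|_C$ along $Z$, with only simple real zeros and none at a node. We take its zero set for $\Gamma$.
\end{proof}

For larger degrees, we use the following theorem.

\begin{Thm}[Ballico-Ellia \cite{BE}, cf.~Larson \cite{Lar}]\label{Thm:BE}
Let $\mu\geq3$ and $e\geq g+\mu$. Let $X$ be a general member of the irreducible family of smooth non-degenerate curves of degree $e$ and genus $g$ in $\PP^\mu$ with $H^1(\OO_X(1))=0$. Then each restriction map $H^0(\OO_{\PP^\mu}(i))\to H^0(\OO_X(i))$ is injective or surjective.
\end{Thm}

\begin{Prop}\label{Prop:nonspecial}
Let $g\geq1$, $e\geq g+3$ and let $j$ be as in \eqref{eq:window}. If $r=ed-j$ is at most $\dim S_{d-1}+d+m$, then the rank $r$ is realized by a circuit.
\end{Prop}

\begin{proof}
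Put $\mu=\min(m,e-g)\geq3$. We first check that
\begin{equation}\label{eq:count}
e(d-1)+1-g\leq\binom{\mu+d-1}{\mu}.
\end{equation}
The right hand side is at least $\binom{\mu+d-1}{3}\geq2(\mu+d)^2$. In the applications below we have $g<d$, and we may assume this here as well: for $g\geq d$, the same $r$ can be written with $4\leq j\leq d+3$ and $g=\lceil j/2\rceil$, and the new $e$ still exceeds $d-2$. If $\mu<m$, then $e\leq\mu+d$ and \eqref{eq:count} follows. If $\mu=m$, the left hand side is at most $r+g+1-e$. This suffices if $r\leq\dim S_{d-1}$. Otherwise $e>2(m+d)\geq d+m+g+1$, and it suffices again.

Choose a smooth real curve $X$ of genus $g$ whose real locus is a single circle, and which is not hyperelliptic if $g\geq3$. Then $\Pic^0(X)(\R)$ is a connected torus of dimension $g$, see \cite{GH}. Choose $A$ as above. Let $\Gamma$ range over the sets of $ed-\deg D$ real points disjoint from $A$. The classes $D(\Gamma)$ cover an open subset of $\Pic^{ed}(X)(\R)$, and the $d$-th power map from $\Pic^e(X)(\R)$ is surjective. So we can arrange $D(\Gamma)\cong H^d$ for a general real line bundle $H$ of degree $e$. Since $e\geq g+3$, the bundle $H$ is non-special and very ample \cite[IV.6.1]{Har}. A general real subsystem embeds $X$ in $\PP^\mu$.

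We have $H^1(\OO_X(\Gamma))=0$ for degree reasons. So $\Gamma$ follows any small real deformation of the embedded curve together with $A$, and the conditions on $A$ and $\Gamma$ in Lemma \ref{Lem:divisor} persist. The Hilbert scheme is smooth at a non-special curve, so we may assume that $X$ is general in the sense of Theorem \ref{Thm:BE}. By \eqref{eq:count}, the restriction map in degree $d-1$ is onto. Together with $H^1(\OO_X(d-2))=0$, this shows that $\I(X)$ is $d$-regular.
\end{proof}

\begin{Cor}\label{Cor:low}
Every admissible $r\leq\dim S_{d-1}+d+m$ is realized by a circuit.
\end{Cor}

\begin{proof}
For $r=ed-2$, use Proposition \ref{Prop:plane}(a) if $e=3$ and Proposition \ref{Prop:nonspecial} with $g=1$ if $e\geq4$.

Now let $r=ed-j$ be as in part (2) of the definition. Then \eqref{eq:J} holds. If $e\geq\lceil j/2\rceil+3$, use Proposition \ref{Prop:nonspecial} with $g=\lceil j/2\rceil$. This covers all $e\geq d$, and also $j=4,5$ whenever $j$ lies in the first interval of \eqref{eq:J}. The rest of the first interval is covered by the intervals $\bigl[\binom{a-1}{2}+3,2\binom{a-1}{2}+2\bigr]$ for $4\leq a\leq e-2$, which are those of Proposition \ref{Prop:plane}(b). The second interval is that of Proposition \ref{Prop:plane}(a). In both cases $\binom{a-1}{2}\leq j\leq d+3$, so $a\leq d/4$.
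\end{proof}

\section{Extreme Rays of Large Rank and General Points}\label{sec:points}

To go further, we need large $d$-generated sets of general points. The ideals generated by one graded piece of the ideal of general points are studied in \cite{GKT}. The next lemma is close to a result of Kang and Yang \cite[Theorem 1]{KY}, who treat sets of fewer than $N/2$ points. Its proof uses inner projections, as in the theory of quadratic persistence \cite{BSSV}.

\begin{Lem}\label{Lem:soft}
For any degree $d\geq1$, a general set $\Gamma$ of at most $N-\lfloor\sqrt{2M}\rfloor$ points is $d$-generated.
\end{Lem}

\begin{proof}
Choose forms $L_p\in S_d$, $p\in\Gamma$, dual to the evaluations at $\Gamma$. It suffices to show that $L_pL_q\in\I(\Gamma)_dS_d$ for $p\neq q$. Put $U=\I(\Gamma\setminus\{p,q\})_d$. Since $\dim\Sym^2U>M$, there is a non-zero $\rho$ in the kernel of $\Sym^2U\to S_{2d}$. We view $\rho$ as a symmetric function of two points. It can be chosen independently of the general points $p$ and $q$, so $\rho(p,q)\neq0$. Modulo $\I(\Gamma)_dU$, the relation $\rho$ reads
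\[
\rho(p,p)L_p^2+2\rho(p,q)L_pL_q+\rho(q,q)L_q^2=0,
\]
and $\rho(p,p)=\rho(q,q)=0$.
\end{proof}

We now build circuits one dimension at a time, using the residual sequence of a hyperplane as in Hirschowitz's Horace method.

\begin{Prop}\label{Prop:layers}
For $3\leq i\leq m$, let $0\leq k_i<\binom{i+d-2}{i-1}$ be such that $\binom{i+d-1}{i}-k_i$ general points of $\PP^i$ are $(d-1)$-generated. Then there is a $d$-generated circuit $\Gamma\subset\PP^m$ with $\I(\Gamma)_{d-1}=0$ and $\dim\I(\Gamma)_d=3+\sum k_i$. It gives an extreme ray of corank $4+\sum k_i$.
\end{Prop}

\begin{proof}
We use induction on $m$. For $m=2$ the sum is empty, and the set $\Gamma_1$ of \cite[Proposition 2.8, Lemmas 2.9 and 2.13]{BS} has the stated properties.

Let $\Gamma_0$ be such a circuit in the hyperplane $H=\{x_0=0\}$, and write $\I_H$ for ideals in $H$. Let $\Gamma'$ consist of $\dim S_{d-1}-k_m$ general real points and put $\Gamma=\Gamma_0\cup\Gamma'$. In the exact sequence
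\[
0\to\I(\Gamma')_{s-1}\xrightarrow{\ x_0\ }\I(\Gamma)_s\to\I_H(\Gamma_0)_s,
\]
the last map is onto for $s\geq d$, because $\Gamma'$ imposes independent conditions on $S_{d-1}$. So $\I(\Gamma)_d$ has the required dimension, and the only relation on $\Gamma$ in degree $d$ is that of $\Gamma_0$. Since $|\Gamma'|>\dim S_{d-2}$, we have $\I(\Gamma)_{d-1}=0$. The ideal of $\Gamma'$ is generated in degrees at most $d$, so
\[
\I(\Gamma')_{d-1}S_d=\I(\Gamma')_{2d-2}S_1=\I(\Gamma')_{2d-1}.
\]
The sequence for $s=2d$ now shows that $\Gamma$ is $d$-generated.

It remains to spread the relation over all points. Consider $\Phi=\sum_{p\in\Gamma}u_p\ev_p\in S_d^\ast$ as a function of the coefficients and of the points, near the given relation. Fix $q\in\Gamma'$. We claim that $\Phi$ is a submersion even when $u_q$ is held fixed. A form $f$ annihilating the image of the differential is singular on $\Gamma_0$ and vanishes on $\Gamma'\setminus\{q\}$. Its partial derivatives vanish on $H$ because $\I_H(\Gamma_0)_{d-1}=0$. So $f\in x_0^2\,\I(\Gamma'\setminus\{q\})_{d-2}=0$.

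Hence $\Phi^{-1}(0)$ is locally a manifold on which each $u_q$, $q\in\Gamma'$, has non-zero differential. So there are arbitrarily close real configurations with a relation whose coefficients are all non-zero. By semicontinuity, this is their only relation. Thus $\I(\Gamma)_d$ varies continuously, and the other properties persist.
\end{proof}

\begin{Thm}\label{Thm:uniform}
Let $n\geq4$ and $d\geq300$. The rank of every extreme ray of $\Sigma_{n,2d}^\vee$ is $1$ or admissible. Every admissible $r\leq N-3\sqrt M$ is the rank of an extreme ray spanned by a linear combination of $r+2$ real point evaluations.
\end{Thm}

\begin{proof}
The first claim is Corollary \ref{Cor:gaps}. By Lemma \ref{Lem:soft} in degree $d-1$, Proposition \ref{Prop:layers} applies whenever
\[
\Bigl\lfloor\sqrt{2\tbinom{i+2d-2}{i}}\Bigr\rfloor\leq k_i<\tbinom{i+d-2}{i-1}.
\]
These ranges are non-empty, because $\binom{i+2d-2}{i}/\binom{i+d-2}{i-1}^2$ is less than $\frac12$ for $i=3$ and decreases with $i$. The largest choices of the $k_i$ give the rank $\dim S_{d-1}+d+m-5$, which lies in the range of Corollary \ref{Cor:low}. For the smallest choices, put $M_i=\binom{i+2d}{i}$. Then
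\[
\binom{i+2d-2}{i}\leq\frac{(M_i-M_{i-1})^2}{M_i}\leq4\bigl(\sqrt{M_i}-\sqrt{M_{i-1}}\bigr)^2.
\]
So the corank is at most $4+2\sqrt2\bigl(\sqrt M-\sqrt{M_2}\bigr)\leq3\sqrt M$. All values in between are attained.
\end{proof}

\section{The Case of Large Degree}\label{sec:large}

For fixed $m$, we now replace the term $\sqrt{2M}$ in Lemma \ref{Lem:soft} by a constant. We start from the following result.

\begin{Thm}[Fr\"oberg-Ottaviani-Shapiro \cite{FOS}]\label{Thm:FOS}
For all $m,d\geq1$, the ideal generated by $2^m$ general forms of degree $d$ on $\PP^m$ contains $S_{2d}$.
\end{Thm}

We extend it to forms with base points by a toric degeneration, in the spirit of Draisma's tropical method for secant varieties \cite{Dra}.

\begin{Prop}\label{Prop:toric}
For every $m\geq1$ there is a constant $K_m$ with the following property. If $d\geq1$ and $\Gamma\subset\PP^m$ is a general set of at most $N-K_m$ points, then $2^m$ general forms in $\I(\Gamma)_d$ generate $\I(\Gamma)_{2d}$.
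\end{Prop}

\begin{proof}
We use induction on $m$. Choose $b\geq m2^m$ such that $\binom{b+\tau}{\tau}\geq2K_\tau$ for $1\leq\tau<m$, and put $K_m=\binom{b+m}{m}$. By Theorem \ref{Thm:FOS}, we may assume $d>b$. By semicontinuity, it suffices to find one set $\Gamma$ of the given size that is independent in degree $d$, and $2^m$ forms vanishing on it whose ideal has codimension at most $|\Gamma|$ in degree $2d$.

\emph{The cells.} In the coordinates $y_i=x_i/x_{i-1}$, the monomials of degree $d$ correspond to the $y^u$ with $u$ in
\[
\Delta_d=\{u\in\Z^m\colon d\geq u_1\geq\dots\geq u_m\geq0\}.
\]
The \emph{label} of $u$ is the vector $c$ with $c_i=\max(u_i,b)$. Let $O_c$ be the set of points with label $c$. It is contained in the \emph{cell}
\[
Q_c=\{u\in\Delta_d\colon u_i\in\{c_i-1,c_i\}\text{ if }c_i>b,\ \ u_i\leq b\text{ if }c_i=b\}.
\]
The \emph{type} $\tau$ of $c$ is the number of entries equal to $b$. We call the unique label of type $m$ \emph{central}. We have $|O_c|=\binom{b+\tau}{\tau}$. If $\tau<m$, then $Q_c$ is the product of a set $P_c\subset\Z^{m-\tau}$ with the simplex of degree $b$ in the last $\tau$ coordinates. The set $P_c$ consists of vertices of a unit cube, including the top and the bottom vertex. The set $O_c$ is the fibre over the top vertex.

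For a set $\F$ of labels, call a point of $\bigcup_{c\in\F}Q_c$ \emph{free} if it lies in no $O_c$ with $c\in\F$ non-central. Let $\beta(\F)$ be the number of free points. We claim that
\begin{equation}\label{eq:hall}
\beta(\F)\geq\beta(\{c\})\quad\text{for all }c\in\F.
\end{equation}
For $c$ of type $\tau$, we have $\binom{b+\tau}{\tau}\leq\beta(\{c\})\leq2^m\binom{b+\tau}{\tau}$. Since $b\geq m2^m$, a label of larger type has at least as large a value. So we may assume that $c$ has the largest type $\tau$ in $\F$. The case $\tau=m$ is clear. Otherwise, let $\epsilon=(1,\ldots,1,0,\ldots,0)$ with $\tau$ zeros, and walk from each point of $Q_c\setminus O_c$ in steps of $-\epsilon$. If the current point is not free, its label lies in $\F$ and has type exactly $\tau$, so the next point lies in the cell of that label. Hence every walk reaches a free point. No two points of $Q_c\setminus O_c$ differ by a multiple of $\epsilon$, so these free points are distinct. This proves \eqref{eq:hall}.

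\emph{The degeneration.} Put $\psi(u)=\sum_i\max(u_i-b,0)^2$. For a parameter $t$, we use the bases
\[
e_u=t^{\psi(u)}y^u\quad(u\in\Delta_d),\qquad f_s=t^{\psi(\lfloor s/2\rfloor)+\psi(\lceil s/2\rceil)}y^s\quad(s\in\Delta_{2d}).
\]
By convexity, the multiplication has a limit at $t=0$. There $e_ue_v=f_{u+v}$ if for each $i$ we have $|u_i-v_i|\leq1$ or $u_i,v_i\leq b$. Otherwise $e_ue_v=0$. Give $f_s$ the label of $\lceil s/2\rceil$, so that the $f_s$ with label $c$ are those with $s\in O_c+Q_c$. Let $v\in O_c$. Then at $t=0$,
\begin{equation}\label{eq:triangular}
e_ue_v=f_{u+v}\ \text{ for }u\in Q_c,
\end{equation}
while for $u\notin Q_c$ the product is zero or has a label that is coordinatewise at least $c$ and different from $c$.

Write $|\Gamma|=\sum a_c$ with $0\leq a_c\leq|O_c|$ and $a_c=0$ for the central label. For each $c$, there is an affine function that agrees with $\psi$ on $Q_c$ and is smaller elsewhere on $\Delta_d$. Its gradient $\lambda$ has entries $\max(2(c_i-b)-1,0)$. Take $a_c$ points with coordinates $y_i=t^{-\lambda_i}z_i$, where $z$ is general. After rescaling, the evaluation at such a point tends to the functional that maps $e_u$ to $z^u$ for $u\in Q_c$ and to $0$ otherwise. Let $U\subset\R^{\Delta_d}$ be the common kernel of all these functionals. Let $U_c\subset\R^{Q_c}$ be the common kernel of those belonging to $c$.

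Fix $c$ and a set $\F$ of labels not containing $c$. Applying \eqref{eq:hall} to $\F\cup\{c\}$ gives
\[
\Bigl|\bigcup_{c'\in\F}Q_{c'}\setminus Q_c\Bigr|\geq\sum_{c'\in\F}a_{c'}.
\]
By Hall's theorem, the functionals not belonging to $c$ can be matched with distinct points of their supports outside $Q_c$. The corresponding minor is a non-zero polynomial in the $z$, because its terms are distinct monomials. So these functionals are independent on the coordinates outside $Q_c$, and the restriction $U\to U_c$ is onto. Taking $c$ central shows that all the functionals are independent. So $U$ is the limit of $\I(\Gamma)_d$ as $t\to0$.

\emph{The rank count.} Take $2^m$ general elements of $U$. They restrict to general elements of each $U_c$. By \eqref{eq:triangular} and the sentence containing it, the matrix of their products with the $e_v$ is block triangular. It is therefore enough to show that, for each $c$, the products of $2^m$ general elements of $U_c$ with the $e_v$, $v\in O_c$, span a subspace of codimension at most $a_c$ in $\R^{O_c+Q_c}$.

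For $\tau=m$, this is Theorem \ref{Thm:FOS} in degree $b$. For $\tau=0$, it holds because $\dim U_c\leq2^m$. For $0<\tau<m$, let $T$ be the coordinate ring of $\PP^\tau$. The map in question is the multiplication
\[
(\R^{P_c}\otimes T_b)\otimes T_b\to\R^{P_c}\otimes T_{2b}.
\]
Let the first $m-\tau$ coordinates of $z$ tend to infinity for $\lceil a_c/2\rceil$ of the points, and to zero for the others. The functionals become evaluations at general points of $\PP^\tau$ of the components at the top and at the bottom vertex of $P_c$, respectively. They remain independent. So $U_c$ specializes to a direct sum of $|P_c|$ subspaces of $T_b$, each defined by at most $\dim T_b-K_\tau$ general points. By induction, $2^\tau$ elements suffice for each summand. Since $2^\tau|P_c|\leq2^m$, we are done.
\end{proof}

The last few ranks are obtained by deforming a sum of point evaluations.

\begin{Prop}\label{Prop:top}
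Let $m\geq 3$ and $d\geq K_m$. For every $k$ with $2^m\leq k<d$, the cone $\Sigma_{n,2d}^\vee$ has an extreme ray of corank $k$.
\end{Prop}

\begin{proof}
Let $\Gamma$ be a general set of $s=N-d$ real points and $U=\I(\Gamma)_d$. We first note that
\begin{equation}\label{eq:inj}
\Sym^2\I(\Gamma\setminus\{p\})_d\to S_{2d}\quad\text{is injective for every }p\in\Gamma.
\end{equation}
It suffices to check this for one independent set of $N-d-1$ points. Take the pairwise intersections of $d+1$ general lines $l_i=0$ in a plane, and add $N-\binom{d+2}{2}$ general points of $\PP^m$. The forms of degree $d$ through these points restrict isomorphically onto the span of the $l_0\cdots l_d/l_i$. The functions $1/(l_il_j)$, $i\leq j$, are linearly independent, as one sees from their poles. This proves \eqref{eq:inj}.

Let $W\subset U$ be a general subspace of dimension $k$. Then $WS_d=\I(\Gamma)_{2d}$ by Proposition \ref{Prop:toric}. Let $W\odot S_d$ be the image of $W\otimes S_d$ in $\Sym^2S_d$. Its dimension is $kN-\binom k2$, which is at least $M$ by Theorem \ref{Thm:FOS}. So the kernel $\Rel$ of $W\odot S_d\to S_{2d}$ has dimension at least $s$. Consider the map
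\[
\Rel\to W^\Gamma,\qquad\rho=\sum_iw_i\odot v_i\mapsto(\rho_p)_{p\in\Gamma},\quad\rho_p=\sum_iv_i(p)w_i.
\]
By \eqref{eq:inj}, every non-zero $\rho$ has at least two non-zero components $\rho_p$. So the annihilator $\K\subset(W^\ast)^\Gamma$ of the image has dimension at most $(k-1)s$ and projects onto each factor $W^\ast$.

Let $\R^\Gamma$ act on $(W^\ast)^\Gamma$ componentwise. For $\kappa\in\K$, put $E_\kappa=\{a\in\R^\Gamma\colon a\kappa\in\K\}$. We claim that $E_\kappa$ consists of the constant vectors for general $\kappa$. The triples $(\Gamma,W,\kappa)$, with $\Gamma$ ordered, form an irreducible family that is invariant under permutations of the points. So for a general triple, the equation $a_p=a_q$ holds on $E_\kappa$ either for all pairs $p\neq q$ or for none. In the second case, there is an $a\in E_\kappa$ with pairwise distinct entries. Differentiating $a\kappa\in\K$ with respect to $\kappa$ gives $a\K\subset\K+\R^\Gamma\kappa$. So the space $\K+\R^\Gamma\kappa$ is invariant under $a$. It is therefore the direct sum of its projections, i.e.~all of $(W^\ast)^\Gamma$. But its dimension is at most $(k-1)s+s-1$. This contradiction proves the claim.

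Now consider the incidence variety
\[
\Y=\{(W',\ell)\in\Gr(k,S_d)\times S_{2d}^\ast\colon\ell(W'S_d)=0\}
\]
at the point $(W,\ell_0)$, where $\ell_0=\sum_{p\in\Gamma}\ev_p$. A tangent vector $\dot W$ to the Grassmannian determines $\kappa\in(W^\ast)^\Gamma$ by $\kappa_p(w)=\dot w(p)$, and every $\kappa$ arises in this way. The differential of the equations of $\Y$ takes $(\dot W,\dot\ell)$ to the functional
\[
\rho\mapsto\dot\ell(\rho)+\sum_p\kappa_p(\rho_p)\quad\text{on }W\odot S_d.
\]
This differential is surjective because $\Rel\to W^\Gamma$ is injective. So $\Y$ is smooth at $(W,\ell_0)$, and its tangent vectors realize every $\kappa\in\K$.

Take an arc in $\Y$ whose tangent vector realizes a general $\kappa$. The derivative of the multiplication map along the arc induces the map
\[
\Rel\to S_{2d}/WS_d=\R^\Gamma,\qquad\rho\mapsto(\kappa_p(\rho_p))_p
\]
from its kernel to its cokernel. The annihilator of the image is $E_\kappa$, so this map has rank $s-1$. Hence $W'S_d$ is a hyperplane at the nearby points of the arc. It is therefore a hyperplane on a dense open subset of a neighbourhood of $(W,\ell_0)$ in $\Y$.

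It remains to achieve positivity. The form $B_{\ell_0}$ has kernel $U$ and is positive definite on a complement of $U$. For $\ell$ near $\ell_0$, the Schur complement of this definite block is a quadratic form $A(\ell)$ on $U$. By \eqref{eq:inj}, the map $\ell\mapsto A(\ell)$ is a submersion at $\ell_0$. Fix a positive semi-definite form $A_0$ on $U$ with kernel $W$, and choose $\ell_\epsilon\to\ell_0$ with $A(\ell_\epsilon)=\epsilon A_0$ for small $\epsilon>0$. Then $B_{\ell_\epsilon}$ is positive semi-definite, and its kernel $W_\epsilon$ has dimension $k$ and tends to $W$. For all $(W',\ell)\in\Y$ close to $(W_\epsilon,\ell_\epsilon)$, the form $B_\ell$ is positive semi-definite with kernel exactly $W'$. For a general such pair, $\ell$ is extreme by Proposition \ref{Prop:crit}.
\end{proof}

\begin{Thm}\label{Thm:complete}
Let $n\geq4$ and let $d$ be sufficiently large. The ranks of the extreme rays of $\Sigma_{n,2d}^\vee$ are exactly $1$ and the admissible integers $r\leq N-2^{n-1}$.
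\end{Thm}

\begin{proof}
By Proposition \ref{Prop:crit}, the corank $k$ of an extreme ray satisfies $kN\geq M-1$. Since $M/N$ tends to $2^m$, we have $k\geq2^m$ for large $d$. Together with Corollary \ref{Cor:gaps}, this shows that no other ranks occur.

Point evaluations have rank $1$, and Corollary \ref{Cor:low} gives the admissible ranks up to $\dim S_{d-1}+d+m$. By Proposition \ref{Prop:toric} in degree $d-1$, Proposition \ref{Prop:layers} applies whenever $K_i\leq k_i<\binom{i+d-2}{i-1}$. This gives all larger ranks of corank at least $4+K_3+\dots+K_m$. Once $d$ exceeds this constant, Proposition \ref{Prop:top} gives the remaining coranks down to $2^m=2^{n-1}$.
\end{proof}

\end{document}
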